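\documentclass[11pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb,url,hyperref}

\newtheorem*{theorems}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\RM}{\mathbf{R}\mathcal{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\wt}{\widetilde}
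\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hSym}{\widehat{\operatorname{Sym}}\,}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tot}{\operatorname{Tot}}

\begin{document}

\title{A global Bogomolov-Tian-Todorov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the homotopical form of the Bogomolov-Tian-Todorov theorem from one variety to a whole family. For a smooth projective morphism in characteristic $0$ whose fibres have torsion canonical bundle, we show that the relative Kodaira-Spencer algebra is represented, over the entire base, by a sheaf of graded power series algebras with zero differential. We also prove that the derived moduli stack of polarized varieties with torsion canonical bundle has formal structure sheaf. Examples show that these algebras cannot be globally linearized.
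\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\pi\colon X\to S$ be a smooth projective family of varieties of dimension $n$, over an algebraically closed field $\K$ of characteristic $0$. The Kodaira-Spencer algebra $\g=R\pi_*\Theta_{X/S}$ is a differential graded Lie algebra (DGLA) over $\Oh_S$, and its fibre at $s$ governs the derived deformations of $X_s$.

Suppose first that $S$ is a point. If the canonical bundle is trivial, then $X$ is unobstructed by the Bogomolov-Tian-Todorov theorem \cite{Bo,Ti,To}. Goldman and Millson \cite{GM} showed over $\mathbb{C}$ that $\g$ is even quasi-abelian, that is, quasi-isomorphic to an abelian DGLA. Iacono and Manetti proved algebraically that $\g$ is quasi-abelian when the canonical bundle is torsion \cite[Theorem B]{IM}. They first obtain the same conclusion whenever the contraction
\begin{equation}\label{eq.contr}
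H^*(\Theta_X)\to\Hom^*(H^*(\Omega^n_X),H^*(\Omega^{n-1}_X))
\end{equation}
is injective \cite[Theorem A]{IM}.

There are versions for logarithmic pairs \cite{KKP,Ia}, for varieties with a line bundle \cite{LLP,IM2} and in mixed characteristic \cite{BT}. The DGLA of polyvector fields of a Calabi-Yau manifold is quasi-abelian \cite{BK}, and Cirici and Horel \cite{CH} proved that its hypercommutative structure is formal. These results concern one variety or pair at a time. They describe derived moduli near a point, but not how the local descriptions are glued. Di Natale and Holstein \cite{DH} constructed a global derived period map, which in the Calabi-Yau case is injective on the cohomology of tangent complexes; this again gives the local structure.

The local quasi-isomorphisms depend on choices, and gluing them can produce higher brackets with coefficients in $H^a(S,-)$ for every $a\ge1$. For $a=1$ such brackets do occur: they include the Atiyah class of the moduli space, as in Kapranov's work \cite{Ka}. Our main result says that all those with $a\ge2$ can be removed at once.

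\begin{theorems}[A]
Let $S$ be a separated scheme, or a Deligne-Mumford stack with affine diagonal, of finite type over $\K$. Let $\pi\colon X\to S$ be smooth and projective, and assume that the fibres are connected and have torsion canonical bundle. Then $H=\bigoplus_qR^q\pi_*\Theta_{X/S}[1-q]$ is a graded vector bundle and $\g$ has a smooth model. That is, there are a sheaf $\sR$ of augmented graded $\Oh_S$-algebras, with zero differential and locally isomorphic to $\hSym H^\vee$, and a Maurer-Cartan element of $\g$ with coefficients in $\sR$, defined over all of $S$, whose linear part induces the identity of $H$.
\end{theorems}

The precise meaning is given in Definition~\ref{def.model}. When $S$ is a point, this is exactly \cite[Theorem B]{IM}.

Next fix a polynomial $h$. Let $\RM$ be the derived stack of triples $(X,L,\tau)$, where $X$ is a smooth connected projective variety with torsion canonical bundle, $L$ is very ample with Hilbert polynomial $h$, and $\tau$ trivializes $\det H^0(L)$. The only role of $\tau$ is to make the automorphism groups finite. The classical truncation $\sM$ is a smooth Deligne-Mumford stack, and its universal family defines vector bundles
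\[P^q=\ker\bigl(c_1(L)\colon R^q\pi_*\Theta\to R^{q+1}\pi_*\Oh\bigr).\]

\begin{theorems}[B]
The structure sheaf of $\RM$ is formal. More precisely, $\RM\simeq\Spec_{\sM}\sB$, where $\sB$ is a sheaf of graded $\Oh_\sM$-algebras with zero differential, locally isomorphic to $\Sym\bigl(\bigoplus_{q\ge2}(P^q)^\vee[q-1]\bigr)$.
\end{theorems}

In particular $\RM$ retracts onto $\sM$. For Calabi-Yau threefolds with $H^1(\Oh)=0$, it is the derived self-intersection of the zero section of the obstruction bundle.

One might hope for more: that $\g$ is quasi-abelian over $S$, that $\RM$ is always a shifted vector bundle, or that weaker hypotheses suffice. The following theorem rules these out.

\begin{theorems}[C]\mbox{}
\begin{enumerate}
\item In Theorem A, if $S$ is a smooth projective curve and the Kodaira-Spencer map is nonzero, then $\g$ is not quasi-abelian over $S$.
\item For every $n\ge3$ there is a polynomial $h$ of degree $n$ such that $\sB$ is not the symmetric algebra of a graded vector bundle.
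\item Theorem A fails if $\pi$ is only assumed smooth and proper.
\item Theorem A fails if the hypothesis on the canonical bundle is replaced by the injectivity of \eqref{eq.contr} on every fibre.
\end{enumerate}
\end{theorems}

The idea is to enlarge $\g$ to the algebra of polyvector fields. There, contraction with $c_1(L)$ is a \emph{derivation} which satisfies hard Lefschetz. Deligne's splitting of a filtered space with a Lefschetz operator \cite{De2,dC} is compatible with tensor products, so it splits the whole Chevalley-Eilenberg algebra multiplicatively. The local Bogomolov-Tian-Todorov argument is needed only to show that the differential preserves the filtration.

Section~\ref{sec.tw} fixes the notation, and Section~\ref{sec.del} recalls Deligne's splitting. In Section~\ref{sec.lef} we give an abstract criterion for the existence of smooth models, and in Section~\ref{sec.poly} we verify it for polyvector fields. Theorems A and B are proved in Section~\ref{sec.proof}, and Theorem C in Section~\ref{sec.ex}.

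\section{Review of Thom-Whitney complexes}\label{sec.tw}

Let $S$ be as in Theorem A. Fix an \'etale surjection $S_0\to S$ from an affine scheme, with nerve $S_m=\Spec R_m$. A \emph{complex over $S$} is a semicosimplicial complex $K=(K_m,\delta)$ of modules over $(R_m)$. DGLAs over $S$ and their modules are defined in the same way, with $R_m$-linear operations. By descent, quasi-coherent sheaves are the modules for which every coface induces an isomorphism $R_m\otimes_{R_{m-1}}K_{m-1}\to K_m$.

Let $(A_m,d)$ be the $\K$-algebra of polynomial forms on the $m$-simplex. Let $\tot^a(K)$ be the space of sequences $x_m\in A^a_m\otimes K_m$ such that the restriction of $x_m$ to the $k$-th face is the $k$-th coface of $x_{m-1}$, for all $k$. We call $a$ the \emph{form degree}. The Thom-Whitney complex is
\[\tot(K)^i=\prod_a\tot^a(K^{i-a}),\qquad\text{with differential }d+\delta.\]
We use two standard facts \cite{Na,IM}. Each functor $\tot^a$ is exact, because polynomial forms extend from the boundary of a simplex. Moreover $H^*(\tot\mathcal F)=H^*(S,\mathcal F)$ for a quasi-coherent sheaf $\mathcal F$.

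Let $\pi\colon X\to S$ be smooth and proper. We call it projective if there is a relatively ample line bundle $L$ on $X$. Fix an \'etale surjection $X_0\to X$ from an affine scheme, with nerve $X_j$. For a quasi-coherent sheaf $\mathcal G$ on $X$, let $C(\mathcal G)_m$ be the Thom-Whitney complex of $j\mapsto\Gamma(X_j\times_SS_m,\mathcal G)$, with differential denoted by $\delta$. Then $C(\mathcal G)$ is a complex over $S$ which represents $R\pi_*\mathcal G$. Our model for the Kodaira-Spencer algebra is $\g=C(\Theta_{X/S})$. Form degree always refers to $m$, not to $j$.

\begin{definition}\label{def.model}
Let $\g$ be a DGLA over $S$ such that $H=H^*(\g)[1]$ is a graded vector bundle of finite rank. A \emph{smooth model} of $\g$ consists of:
\begin{enumerate}
\item a sheaf $\sR=\Oh_S\oplus\m$ of complete augmented graded commutative algebras, with $\m/\m^2=H^\vee$, locally isomorphic to $\hSym H^\vee$;
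\item an element $\Phi\in\tot(\m\hot\g)^1$ with $(d+\delta)\Phi+\frac12[\Phi,\Phi]=0$, whose component in $\tot^0(H^\vee\otimes\g)$ represents the identity of $H$.
\end{enumerate}
We say that $\g$ is \emph{quasi-abelian over $S$} if one can take $\sR=\hSym H^\vee$.
\end{definition}

Completions are limits modulo $\m^r$, taken degree by degree. If $\sR=\hSym H^\vee$, the Taylor coefficients of $\Phi$ form an $L_\infty$ quasi-isomorphism from the abelian DGLA $H[-1]$ to $\g$. In general, $\Phi$ identifies the Chevalley-Eilenberg algebra of $\g$ with $\sR$, up to quasi-isomorphism. On an affine scheme the surjection $\m\to H^\vee$ splits, so the two notions agree.

Some complexes will carry a second grading, called \emph{weight}. All constructions are then performed weight by weight.

\section{The Deligne splitting}\label{sec.del}

\begin{definition}
A \emph{Lefschetz space} is a $\K$-vector space $V$ with a finite increasing filtration $W$ and an endomorphism $\ell$, such that $\ell W_i\subset W_{i+2}$ and $\ell^i\colon\operatorname{gr}_{-i}V\to\operatorname{gr}_iV$ is bijective for all $i\ge0$. A morphism is a filtered linear map commuting with $\ell$. The tensor product of two Lefschetz spaces carries the operator $\ell\otimes1+1\otimes\ell$.
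\end{definition}

Choose a splitting $V=\bigoplus V_i$ of $W$; we call $i$ the \emph{level}. Write $\ell=e+x$, where $e$ has level $2$ and $x$ has levels $\le1$. There is a unique $f$ of level $-2$ which forms an $\mathfrak{sl}_2$-triple with $e$ and the grading operator. The next lemma is due to Deligne; see \cite{De2} and his letter in \cite{dC}. We include the proof.

\begin{lemma}\label{lem.del}
There is a unique splitting such that $[f,x]=0$, and for it $x$ has levels $\le0$. This \emph{canonical splitting} is compatible with tensor products. Morphisms preserve it and commute with $e,f,x$. If $(V,W)$ has further gradings for which $\ell$ is homogeneous, then the subspaces $V_i$ are graded.
\end{lemma}

\begin{proof}
For two split Lefschetz spaces, $E=\Hom(V,V')$ is an $\mathfrak{sl}_2$-module with finitely many levels, hence a direct sum of finite dimensional ones. So $E=[e,E]\oplus\ker(\ad f)$, the second summand has levels $\le0$, and $\ad f\ad e$ is injective in negative levels.

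Start from any splitting. Conjugating $\ell$ by $1+g$, with $g$ of level $-j<0$, adds $[g,e]$ to its component of level $2-j$ and does not change the higher ones. Doing this for $j=1,2,\dots$ we reach $[f,x]=0$ in finitely many steps. All choices can be made homogeneous for the further gradings.

Let $g=g_0+g_{-1}+\cdots$ be a morphism between spaces split in this way. The component $g_0$ commutes with $e$ and with the grading, hence with $f$. Suppose that $g_{-i}=0$ for $0<i<j$. The component of level $2-j$ of $\ell'g=g\ell$ reads
\[[e,g_{-j}]+(x'g_0-g_0x)_{2-j}=0.\]
Applying $\ad f$ gives $[f,[e,g_{-j}]]=0$, so $g_{-j}=0$. Thus $g=g_0$. Uniqueness is the case where $g$ is the identity. Finally, $x\otimes1+1\otimes x'$ commutes with $f\otimes1+1\otimes f'$.
\end{proof}

\section{Semicosimplicial DGLAs with a Lefschetz derivation}\label{sec.lef}

\begin{definition}
A \emph{Lefschetz DGLA} is a DGLA $\p$ over $S$ with a derivation $\ell$ of degree $2$ commuting with $\delta$, such that $H=H^*(\p)[1]$ is a graded vector bundle of finite rank and $\ell^i\colon H^{-i}\to H^i$ is bijective for $i\ge0$.

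A \emph{Lefschetz module} is a differential graded $\p$-module $M$ with an operator $\ell$ of degree $2$ commuting with $\delta$, such that $\ell(\xi v)=\ell(\xi)v+\xi\ell(v)$. We require that $N=H^*(M)$ is a direct sum of vector bundles, in finitely many degrees, and that $\ell^i\colon N^{n-i}\to N^{n+i}$ is bijective for a fixed $n$ and all $i\ge0$.
\end{definition}

Put $\sS=\hSym H^\vee$ and $B_m=A_m\hot\sS_m$. We write $\m$ for all augmentation ideals. To keep track of $\ell$ we add an odd variable $\epsilon$ of degree $-1$ and use the differential $\delta+\epsilon\ell$. The \emph{order} of a term is the sum of its form degree, its polynomial degree in $H^\vee$ and its degree in $\epsilon$.

An element of $\tot(\Hom(H^\vee,\m))[\epsilon]$ is regarded as a compatible family of $(A_m\otimes R_m)[\epsilon]$-linear derivations of the algebras $B_m[\epsilon]$. Since $\tot^0$ is exact, there is a $\delta$-cocycle $\varphi\in\tot^0(H^\vee\otimes\p)$ which represents the identity. The following is a relative form of Chen's construction of minimal models \cite{Ch}.

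\begin{lemma}\label{lem.chen}\mbox{}
\begin{enumerate}
\item There are elements $\wt Q\in\tot(\Hom(H^\vee,\m))[\epsilon]$ and $\wt\Phi\in\tot(\m\hot\p)[\epsilon]$ of degree $1$, with $\wt Q$ and $\wt\Phi-\varphi$ of order $\ge2$, such that $\wt D=d+\wt Q$ satisfies
\begin{equation}\label{eq.mc}
\wt D^2=0,\qquad(\wt D+\delta+\epsilon\ell)\wt\Phi+\tfrac12[\wt\Phi,\wt\Phi]=0.
\end{equation}
\item For every Lefschetz module $M$ there are differentials $\wt D+\wt Q^N$ and $B_m[\epsilon]$-linear chain maps
\[\wt\Psi\colon(B_m[\epsilon]\hot N_m,\ \wt D+\wt Q^N)\to(B_m[\epsilon]\hot M_m,\ \wt D+\delta+\epsilon\ell+\wt\Phi),\]
compatible with faces. Here $\wt Q^N$ is $B_m[\epsilon]$-linear of order $\ge1$, and the term of order $0$ of $\wt\Psi$ is a $\delta$-cocycle representing the identity of $N$.
\end{enumerate}
If there are weights and $\ell$ has weight $-1$, all these data can be chosen of weight $0$, with $\epsilon$ of weight $1$.
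\end{lemma}

\begin{proof}
By exactness of $\tot^a$, the map $q\mapsto q\varphi$ identifies $\tot^a(\Hom(H^\vee,\Sym^kH^\vee))$ with the $\delta$-cohomology of $\tot^a(\Sym^kH^\vee\otimes\p)$.

Start from $\wt Q=0$ and $\wt\Phi=\varphi$. Let $\Xi$ be the left side of the second equation in \eqref{eq.mc}, and suppose that it has order $\ge r$; initially $r=2$. We have
\[\wt D^2\wt\Phi=(\wt D+\delta+\epsilon\ell)\Xi+[\wt\Phi,\Xi]=\delta\Xi_r+(\text{order}>r),\]
where $\Xi_r$ is the term of order $r$. The operator $\wt D^2$ is a derivation of the kind considered above. If its first nonzero term $q$ had order $\le r$, then $q\varphi$ would be $\delta$-exact, which is impossible. So $\wt D^2$ has order $>r$ and $\delta\Xi_r=0$. Write $\Xi_r=q\varphi+\delta\psi$ with $q,\psi$ of order $r$, and replace $(\wt Q,\wt\Phi)$ by $(\wt Q-q,\wt\Phi-\psi)$. The new $\Xi$ has order $>r$. Passing to the limit proves (1).

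For (2), call the two operators $D^N$ and $D^M$. By (1) we have $(D^M)^2=0$. So the linear map $\Xi=D^M\wt\Psi-\wt\Psi D^N$ satisfies $D^M\Xi+\Xi D^N=-\wt\Psi(D^N)^2$. Since $N_m$ is projective, the same induction applies, starting from $r=1$.
\end{proof}

Write $\wt Q=Q+\epsilon\lambda$ and $D=d+Q$, and let $\Phi$ be the value of $\wt\Phi$ at $\epsilon=0$. Then $\lambda$ is a derivation of degree $2$ which commutes with $D$. Let $Q_a,\lambda_a$ be the components of form degree $a$. The terms of order $2$ and polynomial degree $1$ in \eqref{eq.mc} show that $Q_1$ has no linear part, because $d\varphi$ is $\delta$-exact. They also show that the linear part of $\lambda_0$ is minus the transpose of $\ell$. We use the same notation for modules. There $Q^N_1\equiv0$ and $\lambda^N_0\equiv\ell$ modulo $\m$.

\begin{theorem}\label{thm.abstract}
If $Q_0=0$, then the Lefschetz DGLA $\p$ has a smooth model, compatible with the weights if there are any.
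\end{theorem}

\begin{proof}
We work modulo $\m^r$, compatibly in $r$. Filter $B_m$ by $W_i=A_m\otimes\sS_m^{\le i}$, where the superscript is the degree. The component $\lambda_a$ changes the degree in $\sS_m$ by $2-a$. So $\lambda W_i\subset W_{i+2}$ and $\operatorname{gr}\lambda=\lambda_0$. The hard Lefschetz property passes from $H$ to every $\Sym^kH^\vee$, since it amounts to an action of $\mathfrak{sl}_2$. These are the graded pieces of the $\m$-adic filtration, which $\lambda_0$ preserves. Hence $(B_m,W,\lambda)$ is a Lefschetz space.

The component $Q_a$ changes the degree in $\sS_m$ by $1-a$. Since $Q_0=0$, the differential $D$ preserves $W$, and so it is a morphism of Lefschetz spaces. The same is true of the product, of the unit $A_m\otimes R_m\to B_m$, of the augmentation, and of the face and coface maps
\[B_m\longrightarrow A_{m-1}\otimes\sS_m\longleftarrow B_{m-1}.\]
By Lemma~\ref{lem.del}, the canonical splittings are isomorphisms of augmented differential graded algebras
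\[(B_m,D)\cong\operatorname{gr}(B_m,D)=(B_m,\ d+Q_1),\]
compatible with faces. They preserve the total degree and induce the identity on $\operatorname{gr}$. Hence they are the identity modulo terms of higher form degree.

Let $\sR_m$ be the kernel of $d+Q_1$ in form degree $0$. Since $Q_1$ has no linear part, the $\m$-adic graded pieces of $(B_m,d+Q_1)$ are $(A_m,d)\otimes\Sym^kH^\vee_m$. By the Poincar\'e lemma, the associated graded algebra of $\sR_m$ is $\Sym H^\vee_m$, and multiplication gives an isomorphism
\[(A_m\otimes\sR_m,\ d)\cong(B_m,\ d+Q_1).\]
For the same reason, restriction to a face identifies $\sR_m$ with the corresponding kernel on that face, which is $R_m\otimes_{R_{m-1}}\sR_{m-1}$. These identifications agree on faces of codimension two, so the $\sR_m$ descend to a sheaf $\sR$. It is locally isomorphic to $\hSym H^\vee$, because $H^\vee_0$ is projective. Transporting $\Phi$ through the two isomorphisms, \eqref{eq.mc} becomes the equation of Definition~\ref{def.model}.
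\end{proof}

We also need the analogue for modules. For $0\le k<r$ put
\[V_{k,r}(M)=H^*\bigl(\tot(\m^k/\m^r\otimes M),\ D+\delta+\Phi\bigr).\]
The complex of Lemma~\ref{lem.chen}(2) extends this one over $\K[\epsilon]$. Let $\ell$ be the resulting connecting endomorphism of $V_{k,r}(M)$. In total degree $t$, let $W_i$ consist of the classes which have a representative of form degrees $\ge t-n-i$.

\begin{proposition}\label{prop.module}
Assume $Q_0=0$ and $Q_0^N=0$. Then there are a graded $\sR$-module $\sE$, locally isomorphic to $\sR\hot N$, and compatible $A_m\hot\sR_m$-linear quasi-isomorphisms
\[\Psi\colon(A_m\hot\sE_m,\ d)\to(A_m\hot\sR_m\hot M_m,\ d+\delta+\Phi).\]
Moreover, $V_{k,r}(M)$ is a Lefschetz space, and $\Psi$ identifies
\[\bigoplus_aH^a\bigl(S,(\m^k\sE/\m^r\sE)^{n+i}\bigr)\]
with the summand of level $i$ of its canonical splitting.
\end{proposition}

\begin{proof}
Filter $B_m\otimes N_m$ by $W_i=A_m\otimes(\sS_m\otimes N_m)^{\le n+i}$. The coefficient of $\epsilon$ in its differential makes it a Lefschetz space, modulo $\m^r$. The action of $B_m$ and the differential $D+Q^N$ are morphisms. The previous proof then identifies it with $(A_m\otimes\sE_m,d)$, and $\Psi$ is $\wt\Psi$ at $\epsilon=0$.

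On the graded pieces for form degree and polynomial degree, $\Psi$ is a quasi-isomorphism. This holds for each $m$, and also after applying $\tot^a$. The filtrations are complete, so $\Psi$ is a quasi-isomorphism, and on $\tot$ it is a filtered one for the form degree. Since it extends over $\K[\epsilon]$, it respects $\ell$. Finally, the operators $e,f,x$ and the level on $B_m\otimes N_m$ commute with the differential and with faces. So they pass to the cohomology of $\tot$, where still $[f,x]=0$.
\end{proof}

\section{Cartan homotopies and polyvector fields}\label{sec.poly}

Let $\pi$ be as in Theorem A, of relative dimension $n$, and let $L$ be relatively ample. We use two results, valid for every smooth projective morphism in characteristic $0$.
\begin{itemize}
\item The sheaves $R^q\pi_*\Omega^j_{X/S}$ are locally free and commute with base change, and the Hodge-de Rham spectral sequence degenerates at $E_1$ \cite[Th\'eor\`eme 5.5]{De1}.
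\item For $j+q\le n$, the map $c_1(L)^{n-j-q}\colon R^q\pi_*\Omega^j_{X/S}\to R^{n-j}\pi_*\Omega^{n-q}_{X/S}$ is bijective. This is the hard Lefschetz theorem, applied on the fibres.
\end{itemize}

Give $\bigwedge^p\Theta_{X/S}$ degree $1-p$ and weight $p-1$. Give $\Omega^j_{X/S}$ degree $j$ and weight $-j$. The Schouten bracket makes $\p=C(\bigoplus_{p\ge0}\bigwedge^p\Theta_{X/S})$ a DGLA over $S$, whose part of weight $0$ is $\g$. Let $\de$ be the relative de Rham differential on $C(\Omega^*_{X/S})$, let $\bi_\xi$ be the contraction and put $\bl_\xi=[\de,\bi_\xi]$. The map $\bi$ has degree $-1$ and is a Cartan homotopy \cite{FM}:
\begin{equation}\label{eq.cartan}
[\bi_\xi,\bi_\eta]=0,\qquad\bi_{[\xi,\eta]}=[\bi_\xi,\bl_\eta],\qquad[\delta,\bi_\xi]=-\bi_{\delta\xi}.
\end{equation}

We may assume that $L$ is trivialized on $X_0$. On $X_j$ we get $j+1$ trivializations, hence flat relative connections $\nabla^0,\dots,\nabla^j$ which differ by closed forms. Using the coordinates $t_i$ of the $j$-simplex, put
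\[\nabla=\sum t_i\nabla^i,\qquad c=[\delta,\nabla]=\sum dt_i\,(\nabla^i-\nabla^0).\]
The connection $\nabla$ is flat. The element $c\in C(\Omega^1_{X/S})$ has degree $2$, satisfies $\delta c=\de c=0$, and represents $c_1(L)$ up to sign. Define $\ell$ on forms as multiplication by $c$, and on $\p$ by
\[\bi_{\ell\xi}=[c,\bi_\xi].\]
Since $c$ commutes with $\delta$ and $\de$, formulas \eqref{eq.cartan} show that $\ell$ is a derivation of $\p$ commuting with $\delta$, and that $\bl_{\ell\xi}=[c,\bl_\xi]$. It has degree $2$ and weight $-1$.

\begin{lemma}\label{lem.cover}
\'Etale locally on $S$, there are a finite \'etale cover $Y\to X$ and a nowhere vanishing $\omega\in H^0(Y,\Omega^n_{Y/S})$. The pair $(\p,\ell)$ is a Lefschetz DGLA.
\end{lemma}

\begin{proof}
The canonical cover of a closed fibre extends over the henselization of $S$, hence over an \'etale neighbourhood. Its volume form extends by base change, and does not vanish after shrinking.

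On $Y$, the map $\xi\mapsto\bi_\xi\omega$ identifies $H^i=\bigoplus_{q-p=i}R^q\pi_*\bigwedge^p\Theta$ with the Hodge cohomology of total degree $n+i$. It commutes with $\ell$, because $c\,\omega=0$. So the second assertion holds for $Y$. By the trace, the cohomology of $\p$ is a direct summand of that for $Y$, compatibly with $\ell$.
\end{proof}

Let $u$ be a variable of degree $0$ and weight $1$, and put
\[G=\bigl(C(\Omega^*_{X/S})[u],\ \delta+u\de\bigr),\qquad M=G[u^{-1}]/uG.\]
Both are $\p$-modules through $\bl$. Let $\sH$ be the relative de Rham cohomology. By degeneration, the cohomologies of $G$ and $M$ in weight $-p$ are $F^p\sH$ and $\sH/F^{p+1}\sH$. So $G$ and $M$ are Lefschetz modules, and $H^*(G)$ has no $u$-torsion.

Let $\Delta$ be either $\delta$ or $\wt D+\delta+\epsilon\ell$. In both cases $[\Delta,\bi_\xi]=-\bi_{\Delta\xi}$. For a polyvector $\phi$ of degree $1$ with coefficients in $\m$, expanding in commutators and using \eqref{eq.cartan} gives
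\begin{equation}\label{eq.conj}
e^{-\bi_\phi/u}(\Delta+u\de)\,e^{\bi_\phi/u}=\Delta+u\de+\bl_\phi-u^{-1}\bi_{\Delta\phi+\frac12[\phi,\phi]}.
\end{equation}

The next proposition is the local Bogomolov-Tian-Todorov theorem for polyvector fields, over a ring. The argument is the usual one; compare \cite{BK,FM,KKP}.

\begin{proposition}\label{prop.local}
For $(\p,\ell)$ we have $Q_0=0$.
\end{proposition}

\begin{proof}
Fix $m$. The claim is \'etale local on $S_m$, so we may assume that $Y$ and $\omega$ exist. In this proof $G$ is formed on $Y$, and scalars are extended to $A^0_m$. Let $\phi$ be the pull-back to $Y$ of the part of $\Phi$ of form degree $0$. By \eqref{eq.mc},
\[\Xi:=\delta\phi+\tfrac12[\phi,\phi]=-Q_0\phi.\]
Assume that $Q_0(H^\vee)\subset\m^r$, as is the case for $r=2$. A superscript $(k)$ will denote polynomial degree.

Let $1\le k\le r$. Suppose that $\alpha\in\sS\hot G$ has $\alpha^{(0)}=\omega$, and that $\beta=(\delta+u\de+\bl_\phi)\alpha$ vanishes modulo $\m^k$. For $k=1$ we can take $\alpha=\omega$. By \eqref{eq.conj},
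\[\beta^{(k)}-u^{-1}\bi_{\Xi^{(k)}}\omega=(\delta+u\de)\bigl(e^{\bi_\phi/u}\alpha\bigr)^{(k)}.\]
If $k<r$, then $\Xi^{(k)}=0$. As there is no $u$-torsion, $\beta^{(k)}$ is exact in $\Sym^kH^\vee\otimes G$. Correcting $\alpha^{(k)}$, we pass from $k$ to $k+1$.

For $k=r$ we find in the same way that $u\beta^{(r)}-\bi_{\Xi^{(r)}}\omega$ is exact in $\Sym^rH^\vee\otimes G$. Setting $u=0$, we see that $\Xi^{(r)}=-Q_0^{(r)}\varphi$ is $\delta$-exact on $Y$, hence on $X$. So $Q_0(H^\vee)\subset\m^{r+1}$, and the claim follows by induction.
\end{proof}

\section{Proof of the main theorems}\label{sec.proof}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{lem.cover}, Proposition~\ref{prop.local} and Theorem~\ref{thm.abstract}, $\p$ has a smooth model $(\sR,\Phi)$, where $\sR$ is graded by weight and $\Phi$ has weight $0$. Let $\overline\sR$ be the quotient of $\sR$ by the closed ideal generated by the elements of nonzero weight. Locally, this ideal is generated by the coordinates of nonzero weight. So $\overline\sR$ is locally the power series algebra on the dual of $H^*(\g)[1]$. Over $\overline\sR$, the element $\Phi$ takes values in the part of $\p$ of weight $0$, which is $\g$. Thus $(\overline\sR,\Phi)$ is a smooth model of $\g$.
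\end{proof}

For Theorem B we must also extend $L$. The obstruction is the class of $\bi_\Phi c$, which a priori has components in every $H^a(S,-)$. A second use of Lemma~\ref{lem.del} shows that only $a=0$ occurs.

By hard Lefschetz, $\ell^{q+1}\colon\pi_*\bigwedge^{q+1}\Theta\to R^{q+1}\pi_*\Oh$ is bijective. So
\begin{equation}\label{eq.surj}
\ell\colon R^q\pi_*\Theta\to R^{q+1}\pi_*\Oh
\end{equation}
is surjective for all $q\ge0$, and bijective for $q=0$. Let $P^q$ be its kernel.

\begin{proposition}\label{prop.pol}
There is a quotient $\sB=\Oh_S\oplus\sI$ of $\overline\sR$, locally isomorphic to the symmetric algebra on $\sI/\sI^2=\bigoplus_{q\ge2}(P^q)^\vee[q-1]$, over which
\[\bi_\Phi c=(d+\delta+\bl_\Phi)\psi\qquad\text{for some }\psi\in\tot(\sI\hot C(\Oh_X))^1.\]
\end{proposition}

\begin{proof}
We first check that $Q_0^N=0$ for $M=G[u^{-1}]/uG$. Fix $m$, and work in form degree $0$, at $\epsilon=0$ and modulo $\m^r$. Every element of $N_m$ is represented by a cocycle $\alpha$ of $G[u^{-1}]$. By \eqref{eq.conj}, $e^{-\bi_\Phi/u}\alpha$ is a cocycle for the twisted differential, and it lifts $\alpha$. Since $\wt\Psi$ is a quasi-isomorphism here, every element of $N_m$ is congruent modulo $\m$ to a $Q^N_0$-cocycle. These cocycles generate the module and $Q_0^N$ is linear, so $Q^N_0=0$. Let $\sE$ and $\Psi$ be given by Proposition~\ref{prop.module}.

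The same proposition, applied to the zero DGLA, shows that $V=H^*(\tot G)$ is a Lefschetz space. Its lowest step is $W_{-n}=H^*(S,\Oh_S)[u]$, which has only weights $\ge0$. The class $x[1]$ lies in $W_{-n}$, because $x$ has levels $\le0$, and it has weight $-1$. So it vanishes. Therefore $[c]=\ell[1]=e[1]$ is homogeneous of level $2-n$.

By \eqref{eq.mc} and \eqref{eq.conj}, the formula $\alpha\mapsto e^{-\bi_{\wt\Phi}/u}(u\alpha)$ defines a $\K[\epsilon]$-linear chain map from $\tot(G)[\epsilon]$ to the twisted complex $\tot(\m\hot M)[\epsilon]$. It does not decrease the form degree. So it induces morphisms of Lefschetz spaces $V\to V_{1,r}(M)$. By Lemma~\ref{lem.del}, the class of
\[\sigma=e^{-\bi_\Phi/u}(uc)\]
has level $2-n$ in every $V_{1,r}(M)$. It has degree $2$ and weight $0$. Up to a coboundary, write $\sigma=\Psi(\sum_as_a)$, where $s_a\in\tot^a((\m\sE)^{2-a})$ is $d$-closed of weight $0$. By Proposition~\ref{prop.module}, for $a>0$ the element $s_a$ is exact modulo every $\m^r$. The element $s_0$ is a global section of $(\m\sE)^2$.

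The part of $M$ of weight $0$ is $C(\Oh_X)$, and over $\overline\sR$ we have $\sigma=-\bi_\Phi c$. Let $\sB'$ be the quotient of $\overline\sR$ by the closed ideal generated by the elements of $\m$ of degree $\ge0$. It is locally the free graded commutative algebra on the sheaves $(R^q\pi_*\Theta)^\vee$, $q\ge2$, placed in degrees $1-q$. Over $\sB'$, $s_0$ is a section of a locally free module with fibre $R^*\pi_*\Oh$. Let $\sB$ be the quotient of $\sB'$ by the ideal generated by the coordinates of $s_0$.

The coordinates along $R^{q+1}\pi_*\Oh$ have degree $1-q$, so they vanish in $\sB'$ if $q\le1$. For $q\ge2$ their linear parts are, up to sign, the components of the surjection \eqref{eq.surj}. So they are part of a system of free generators, and $\sB$ has the stated form.

Over $\sB$ we have $s_0=0$. Since $\sI^r$ lies in degrees $\le-r$ and $N$ is bounded, the map from $(\m\sE)^{2-a}$ to $\sB\otimes_\sR\sE$ kills $(\m^r\sE)^{2-a}$ for large $r$. So the other $s_a$ become exact, with primitives having coefficients in $\sI$. Hence $\sigma$ becomes exact in $\tot(\sI\hot C(\Oh_X))$.
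\end{proof}

\begin{proof}[Proof of Theorem B]
Polarized varieties form a derived Artin stack, locally almost of finite type \cite{Pr}. Its tangent complex at a smooth $(X,L)$ is $R\Gamma(X,\At L)[1]$, where $0\to\Oh_X\to\At L\to\Theta_X\to0$ is the Atiyah algebra. The stack $\RM$ is a $\mathbb G_m$-torsor over an open substack of it. By Kodaira vanishing, $R\pi_*L$ is a vector bundle of rank $\nu=h(1)>0$.

The connecting maps of the Atiyah sequence are \eqref{eq.surj}, up to sign. So $H^0(\At L)=\K$ and $H^q(\At L)=P^q$ for $q\ge1$. The datum $\tau$ removes $H^0$. Hence the tangent complex of $\RM$ has cohomology $P^q$ in degree $q-1$, for $q\ge1$, and nothing else. The stack $\sM$ is the quotient of an open subscheme of a Hilbert scheme by $SL_\nu$. So it is of finite type with affine diagonal, and it is Deligne-Mumford because there are no infinitesimal automorphisms. It is smooth, because the varieties are unobstructed and $H^2(\At L)\to H^2(\Theta_X)$ is injective.

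Apply Proposition~\ref{prop.pol} to the universal family $X\to S=\sM$, and put $Z=\Spec_\sM\sB$. We construct a point of $\RM$ over $Z$. For $U$ affine and \'etale over $X$, form $C(\Oh_U)$ with the induced cover and put
\[\Oh_{X_Z}(U)=\bigl(\tot(\sB\hot C(\Oh_U)),\ d+\delta+\bl_\Phi\bigr).\]
Since $\Phi$ is a Maurer-Cartan element with values in relative vector fields, this is a differential graded commutative algebra over $\pi^{-1}\sB$. Filtering by the degree in $\sB$ shows that its cohomology is $\Gamma(U,\pi^*\sB)$. So it defines a flat morphism $X_Z\to Z$ with truncation $X\to\sM$, which is therefore smooth and proper.

The flat connection $\nabla$ identifies $C(\At L)$ with $\g\ltimes C(\Oh_X)$ as a graded Lie algebra, and $\delta\nabla_\xi=\nabla_{\delta\xi}-\bi_\xi c$. So Proposition~\ref{prop.pol} says that $\nabla_\Phi+\psi$ is a Maurer-Cartan element of $\tot(\sI\hot C(\At L))$. Twisting $\tot(\sB\hot C(L|_U))$ by it gives a line bundle $L_Z$ on $X_Z$ which extends $L$.

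Line bundles on $Z$ trivialized on $\sM$ are classified, through the exponential, by the vector space $\mathbb H^1(\sM,\sI)$. In particular $(\det\pi_*L_Z,\tau)$ has a $\nu$-th root. After tensoring $L_Z$ with the inverse of this root, $\tau$ extends over $Z$.

We have obtained a morphism $Z\to\RM$ which is the identity on truncations. At a closed point, the tangent complex of $Z$ is $T_\sM\oplus\bigoplus_{q\ge2}P^q[1-q]$. The tangent map is bijective in degree $0$, because the truncations agree. In degree $q-1\ge1$, its composition with $H^q(\At L)\hookrightarrow H^q(\Theta_X)$ is the Kodaira-Spencer map of $X_Z$. This is the linear part of $\Phi$, namely the inclusion of $P^q$. So the tangent map is a quasi-isomorphism at every closed point, and the relative cotangent complex vanishes. An \'etale morphism which is an isomorphism on truncations is an equivalence \cite[\S2.2.2]{TV}.
\end{proof}

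\begin{corollary}
The inclusion $\sM\to\RM$ has a retraction, and $\mathbb G_m$ acts on $\RM$ over $\sM$, with weight $k$ on the $k$-th homotopy sheaf. Over the locus where $H^q(\Theta_X)=0$ for all $q\ge3$, the stack $\RM$ is the derived self-intersection of the zero section of $P^2$. This applies in dimension $\le2$, and to threefolds with trivial canonical bundle and $H^1(\Oh_X)=0$.
\end{corollary}

\begin{proof}
The retraction and the action come from the structure of graded $\Oh_\sM$-algebra on $\sB$. On the given locus $\sB$ is freely generated by $\sB^{-1}=(P^2)^\vee$, so it is the Koszul algebra of the zero section.
\end{proof}

\section{Counterexamples to stronger statements}\label{sec.ex}

\begin{lemma}\label{lem.bracket}
If $\g$ has a smooth model, then there is an isomorphism $\g\cong\bigoplus_qR^q\pi_*\Theta[-q]$ in the derived category of $S$, inducing the identity in cohomology, for which the bracket has components only in the groups $\Ext^1$. If $\g$ is quasi-abelian over $S$, the bracket is zero in the derived category.
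\end{lemma}

\begin{proof}
The isomorphism is the reduction $\Phi'$ of $\Phi$ modulo $\m^2$. Choose a section $s\in\tot^0(\Hom(H^\vee,\m/\m^3))$ of the projection. Modulo $\m^3$, the Maurer-Cartan equation says that $\frac12[\Phi',\Phi']+(ds)\Phi'$ is a coboundary. Here $ds$ has form degree $1$, and in the quasi-abelian case we can take $ds=0$.
\end{proof}

For smooth $S$, the bracket with the Kodaira-Spencer class $\kappa\colon T_S[-1]\to\g$ is, up to sign, the Atiyah class of the complex $\g$. Indeed, on the first neighbourhood of the diagonal of $S$ the two pull-backs of $X$ differ by $\kappa$, so the two pull-backs of $\g$ differ by $\ad\kappa$.

We also recall that, for every $n\ge2$, there is a projective abelian scheme of relative dimension $n$ over a smooth projective curve whose Hodge bundle has positive degree. This is because the Satake compactification has boundary of codimension $n$.

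\begin{proof}[Proof of Theorem C(1)]
Suppose that $\g$ is quasi-abelian over $S$. Then $T=R^1\pi_*\Theta$ has zero Atiyah class, so $\deg T=0$. We show that this forces the Kodaira-Spencer map to vanish. We may assume $\K=\mathbb C$ and, after a finite base change, that there is a finite \'etale cover $Y\to X$ whose fibres have trivial canonical bundle.

Let $(E,\theta)$ be the Higgs bundle given by the Hodge cohomology of $Y/S$. Contraction makes $T$ a subbundle of $\End E$, and $\theta\in T\otimes\Omega^1_S$ is the Kodaira-Spencer map. Contractions commute, so $\ad\theta$ kills $T$. The Higgs bundle $\End E$ is polystable of degree $0$ \cite{Si}. Hence $\End E=T\oplus T'$ as Higgs bundles, and the image of $\ad\theta$ lies in $T'\otimes\Omega^1_S$. But $\theta$ lies in this image, being its own commutator with the Hodge grading. So $\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
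We work on the open part of $\sM$ which parametrizes abelian varieties of dimension $n$. It suffices to show that
\begin{equation}\label{eq.ext}
0\to\textstyle\bigwedge^2(P^2)^\vee\to\sB^{-2}\to(P^3)^\vee\to0
\end{equation}
does not split. Put $V=R^1\pi_*\Oh$. The polarization identifies $F^1\sH^1$ with $V^\vee$, and $P^q$ with the kernel of $V\otimes\bigwedge^qV\to\bigwedge^{q+1}V$.

By \eqref{eq.conj} with $u=1$, taking the $\Omega^0$-component of $e^{-\bi_\Phi}\alpha$ is a morphism of differential graded algebras from the de Rham complex to the twisted complex $\sB\hot C(\Oh_X)$. In cohomology it gives a morphism of sheaves of $\sB$-algebras
\[\textstyle\sB\otimes\bigwedge\sH^1\to\sE',\]
where $\sE'$ is the part of weight $0$ of $\sB\otimes_\sR\sE$. This morphism kills $c_1(L)$, and modulo $\sI$ it is the projection onto $\bigwedge V$.

Locally, choose a basis $x_i$ of $F^1\sH^1$ and elements $y_i\in\sH^1$ with $c_1(L)=\sum x_iy_i$. The monomials in the $y_i$ are a $\sB$-basis of $\sE'$. So in $\sE'$ we can write
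\[x_i=f_i(y)=\sum_{q\ge2}f_i^q(y),\qquad f^q_i\in\sB^{1-q}\otimes\textstyle\bigwedge^qV,\qquad\sum_i f_iy_i=0.\]
Thus $f^q\in\sB^{1-q}\otimes P^q$. Modulo $\sI^2$ we have $f_i=-\bi_\Phi x_i$, so $f^q$ reduces to the identity of $P^q$, up to sign. In particular $\pm f^3$ is a local splitting of \eqref{eq.ext}.

The other choices of the $y_j$ are $y'_j=y_j+\sum_ia_{ij}x_i$, with $(a_{ij})$ symmetric. They form a torsor under $\Sym^2V^\vee$, with a class $\zeta\in H^1(\Sym^2V^\vee)$. Expanding the relation $f_k(y)=f'_k(y')$ gives
\[f_k^3-(f')^3_k=\sum_{i,j}a_{ij}\,f^2_i\,\frac{\de f^2_k}{\de y_j}.\]
So the class of \eqref{eq.ext} is the image of $\zeta$ under a $GL_n$-equivariant map
\[\textstyle\Sym^2V^\vee\to\bigwedge^2(P^2)^\vee\otimes P^3.\]
This map is nonzero for $n\ge3$. To see it, take $a_{11}=1$ and the other entries zero. Specialize $f^2_1$ to $y_1w$, where $w=\theta_2y_2+\theta_3y_3$ with odd parameters $\theta_i$, and the other $f^2_i$ to zero. For $k=1$ the result is $y_1w\cdot w\ne0$. Since $\Sym^2V^\vee$ comes from an irreducible representation, the map is split injective.

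It remains to see that $\zeta\neq0$ for some $h$. Take an abelian scheme over a projective curve with $\deg F^1\sH^1>0$, and a relatively very ample line bundle. After a finite base change and a twist, $\det\pi_*L$ is trivial, and we get a map to $\sM$. If $\zeta$ vanished, $F^1\sH^1$ would be a direct summand of a bundle with connection. It would then have a connection and degree $0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C(3)]
Let $E$ be an elliptic curve and $S=E\times(\mathbb P^1/0\sim\infty)$. Let $X$ be the scheme obtained from $E\times E\times\mathbb P^1$ by gluing $(x,y,0)$ to $(x+y,y,\infty)$ \cite{Fe}. Forgetting $x$ makes $X$ an $E$-torsor over $S$. So $\Theta_{X/S}=\Oh_X$ and $R^1\pi_*\Oh_X=\Oh_S$. If $\g$ had a smooth model, Lemma~\ref{lem.bracket} would give $h^1(\Oh_X)=h^1(\Oh_S)+1=3$. But the gluing automorphism fixes only a line in $H^1(\Oh_{E\times E})$, so the Mayer-Vietoris sequence gives $h^1(\Oh_X)=2$.
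\end{proof}

\begin{proof}[Proof of Theorem C(4)]
The example is a product of two families over projective curves. Let $X'\to S'$ be the product of a constant elliptic curve and an abelian scheme whose Hodge bundle has positive degree. Then $V=\pi_*\Theta_{X'/S'}=V_1\oplus V_2$, with $\deg V_1<0$ and $V_2=\Oh$.

For the second we use the construction of Kodaira and Atiyah \cite{At}. Let $\Sigma$ be a non-hyperelliptic curve with a free involution $\iota$. There are a finite cover $\rho\colon S''\to\Sigma$ and a line bundle $\eta$ on $\Sigma\times S''$ whose square is the sum of the graphs of $\rho$ and $\iota\rho$. The associated double cover is a smooth family $X''\to S''$. Its fibres dominate $\Sigma$, so they are not hyperelliptic. We have
\[U=R^1\pi_*\Oh_{X''}=(H^1(\Oh_\Sigma)\otimes\Oh)\oplus U_1,\qquad U_1[-1]=R\mathrm{pr}_*\eta^{-1}.\]

Multiplication by $\alpha\in H^1(\Oh_\Sigma)$ defines a class $\alpha_1\in\Ext^1(U_1,U_1)$. Up to sign, its trace is the derivative along $\alpha$ of the map
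\[\Pic^0\Sigma\to\Pic S'',\qquad\xi\mapsto\det R\mathrm{pr}_*(\eta^{-1}\otimes\xi).\]
Evaluating at $\xi=\Oh(x-y)$ shows that twice this map is a translate of the nonzero homomorphism $-\rho^*(1+\iota^*)$. So we can fix $\alpha$ with $\operatorname{tr}\alpha_1\neq0$. Complete it to a basis $\alpha,\beta,\dots$ of $H^1(\Oh_\Sigma)$, and put $U_2=\Oh\beta$.

Let $X=X'\times X''$ and $S=S'\times S''$. On each fibre \eqref{eq.contr} is injective. Indeed it is injective for both factors, by Max Noether's theorem for the curve; $H^*(\Oh)$ acts faithfully on the cohomology of the canonical bundle, by Serre duality; and the K\"unneth formula applies. We have
\[\g=(\g'\boxtimes R\pi_*\Oh_{X''})\oplus(R\pi_*\Oh_{X'}\boxtimes\g'').\]
The four factors are complexes on smooth curves, so they split; for $R\pi_*\Oh_{X''}$ we use the decomposition above. This splits $\g$. Write the bracket as $b_0+b_1+b_2$, with $b_a$ in the groups $\Ext^a$.

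Suppose that $\g$ has a smooth model. Comparing with the splitting of Lemma~\ref{lem.bracket}, we get $b_0=0$ and
\begin{equation}\label{eq.b2}
b_2=\pm\gamma b_1\pm b_1(1\otimes\gamma)\pm b_1(\gamma\otimes1)
\end{equation}
for some $\gamma\in\bigoplus_q\Ext^1(R^q\pi_*\Theta,R^{q-1}\pi_*\Theta)$. Insert as first argument $w=\kappa'\otimes\alpha\colon T_{S'}\to R^2\pi_*\Theta$, where $\kappa'$ is the Kodaira-Spencer map of $X'$. Each term becomes a class in $H^2(S,\Omega^1_{S'}\otimes\End R^1\pi_*\Theta)$. For such a class, let $t_{ij}$ be its trace on the summand $V_i\boxtimes U_j$ divided by the rank of that summand, and put
\[t=t_{11}-t_{12}-t_{21}+t_{22}.\]

On $V\boxtimes U$, the class $b_2(w,-)$ is the product of the Atiyah class of $V$ with multiplication by $\alpha$. These vanish on $V_2$ and on $U_2$ respectively. So $t$ of the left side of \eqref{eq.b2} is a nonzero multiple of $c_1(V_1)\boxtimes\operatorname{tr}\alpha_1$, which is not zero.

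On the other hand, $t$ kills the three terms on the right. First, $b_1(w,-)$ vanishes on $V\boxtimes U$, because both the bracket of $\g'$ and the product $U\cdot U$ are zero in cohomology. Next, $b_1(w,\gamma(-))$ takes values in $V\otimes\alpha$, so all its $t_{ij}$ vanish. Finally, $\gamma w$ has components in
\[R^1\pi_*\Theta_{X'/S'},\qquad R^1\pi_*\Theta_{X''/S''},\qquad V\boxtimes U.\]
On $V\boxtimes U$, the first acts only on the factor $V$, the second only on the factor $U$, and the third by zero. So $t_{ij}$ is the sum of a function of $i$ and a function of $j$, and $t=0$. This contradicts \eqref{eq.b2}.
\end{proof}

\begin{remark}
The examples in Theorem C(2) are abelian varieties. We have not determined when $\sB$ is a symmetric algebra for simply connected Calabi-Yau varieties of dimension greater than $3$.
\end{remark}

\end{document}
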